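\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Sharp global $W^{2,p}$ estimates]{Sharp global $W^{2,p}$ estimates for the Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a uniformly convex domain with $C^{2,\alpha}$ boundary and boundary data, solutions of the Monge-Amp\`ere equation with positive continuous right hand side belong to $W^{2,2/(2-\alpha)}$. This exponent is optimal in every dimension. No quadratic separation is assumed. When it is assumed, $C^{1,\beta}$ data give $W^{2,p}$ estimates for $p<1/(1-\beta)$.
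\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded convex domain, and let $u\in C(\overline\Om)$ be a convex Alexandrov solution of
\begin{equation}\label{MA}
\det D^2u=f\ \text{ in }\Om,\qquad u=\varphi\ \text{ on }\p\Om,\qquad 0<\lambda\le f\le\Lambda .
\end{equation}
Caffarelli \cite{C2} proved that strictly convex solutions are locally in $W^{2,p}$ if, for some $\rho>0$ and a small $\eps(p)>0$ depending only on $n$ and $p$,
\begin{equation}\label{osc}
|\log f(x)-\log f(y)|\le\eps(p)\quad\text{whenever }|x-y|\le\rho .
\end{equation}
Savin \cite{S2} carried this estimate to the boundary. For $z\in\p\Om$ let $\ell_z$ be the tangent plane of $u$ at $z$, that is, the largest affine function on $\Om$ which lies below $u$ and agrees with $u$ at $z$.

\begin{thm}[Savin]\label{savin}
Let $1<p<\infty$. Assume that \eqref{osc} holds, that $u$ is Lipschitz, that $\p\Om,\varphi\in C^{1,1}$, and that
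\begin{equation}\label{sep}
u(x)-\ell_z(x)\ge\rho|x-z|^2\quad\text{for all }x,z\in\p\Om .
\end{equation}
Then $u\in W^{2,p}(\Om)$, with an estimate.
\end{thm}

The quadratic separation \eqref{sep} involves the normal derivative of the unknown solution. It holds automatically if $\Om$ is uniformly convex and $\p\Om,\varphi\in C^3$, see \cite{S1}. Below $C^3$ it can fail, and Wang \cite{W} found solutions with $C^{2,1}$ data which are not in $W^{2,p}$ for large $p$. For $C^{2,\alpha}$ data on uniformly convex domains, Savin and Zhang \cite{SZ} obtained global $C^{1,\delta}$ estimates with a small $\delta$; see also \cite{CTW}. In the same setting Ji and Lyu \cite{JL} recently obtained global $W^{2,1+\eps}$ estimates for some $\eps>0$. They also showed that $C^{2,\mathrm{Dini}}$ data allow no exponent $p>1$.

Our main result gives the exact exponent.

\begin{thm}[Sharp global estimate]\label{main}
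Let $0<\alpha\le1$, let $\Om$ be uniformly convex, and let $\p\Om,\varphi\in C^{2,\alpha}$. Assume that $f$ satisfies \eqref{osc} with the constant $\eps(3)$. Then
$$\|u\|_{W^{2,p}(\Om)}\le C,\qquad p=\frac{2}{2-\alpha}.$$
If $\alpha=1$, the estimate also holds with $p=2+\tau$ for some $\tau>0$. The constants $C,\tau$ depend only on $n,\alpha,\lambda,\Lambda,\rho$, $\|\p\Om\|_{C^{2,\alpha}}$, $\|\varphi\|_{C^{2,\alpha}}$ and the uniform convexity of $\Om$.
\end{thm}

\begin{rem}
We use \eqref{osc} only for the interior estimate on normalized sections. Without it, that estimate holds for some $q=q(n,\lambda,\Lambda)>1$ by \cite{DFS}, and our proof gives the exponent $\min\{q,2/(2-\alpha)\}$. The optimal interior exponent for bounded $f$ is the subject of \cite{LL}.
\end{rem}

\begin{cor}
If $\Om$ is uniformly convex, $\p\Om,\varphi\in C^{2,1}$, and $f\in C(\overline\Om)$ is positive, then $u\in W^{2,2}(\Om)$.
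\end{cor}

The same method weakens the regularity assumed in Theorem \ref{savin}, which is the case $\beta=1$ of the next result.

\begin{thm}[$C^{1,\beta}$ data]\label{rough}
Let $0<\beta\le1$, $1<p<\infty$ and $p(1-\beta)<1$. Assume that $u$ is Lipschitz, that $\p\Om,\varphi\in C^{1,\beta}$, and that \eqref{osc} and \eqref{sep} hold. Then $\|u\|_{W^{2,p}(\Om)}\le C$, where $C$ depends only on $n,p,\beta,\lambda,\Lambda,\rho,\Om$, $\|\varphi\|_{C^{1,\beta}}$ and $\|u\|_{C^{0,1}}$.
\end{thm}

No part of Theorem \ref{main} can be improved, even on a ball with $f\equiv1$.

\begin{thm}[Optimality]\label{ex}
Let $f\equiv1$.
\begin{enumerate}
\item[(a)] For $n\ge2$ and $0<\alpha<1$ there is $\varphi\in C^{2,\alpha}(\p B_1)$ such that $u\notin W^{2,p}(B_1)$ for every $p>2/(2-\alpha)$.
\item[(b)] For $n\ge2$ and $p>2$ there is $\varphi\in C^{2,1}(\p B_1)$ such that $u\notin W^{2,p}(B_1)$.
\item[(c)] For $n=2$ and $1/2\le\beta<1$ there is a Lipschitz solution on a smooth convex domain, satisfying \eqref{sep} and $\varphi\in C^{1,\beta}$, such that $u\notin W^{2,p}(\Om)$ for every $p>1/(1-\beta)$.
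\end{enumerate}
\end{thm}

For Theorem \ref{rough} we do not settle the endpoint, nor the optimal range when $\beta<1/2$ or $n\ge3$.

As in \cite{S2}, we cover $\Om$ by maximal interior sections. The localization theorem of \cite{S1} is not available without \eqref{sep}, and we replace it by the following estimate. Let $\mu(z)\ge0$ be the smallest eigenvalue of the quadratic part of $(u-\ell_z)|_{\p\Om}$ at $z$.

\begin{thm}[Boundary estimate]\label{bdry}
Under the assumptions of Theorem \ref{main}, but without \eqref{osc}, for all $z\in\p\Om$ and $x\in\overline\Om$,
$$0\le u(x)-\ell_z(x)\le C|x-z|^{1+\alpha/2}\min\Big\{1,\Big(\frac{|x-z|^{\alpha/2}}{\mu(z)}\Big)^{1/2}\Big\}.$$
\end{thm}

This was proved in \cite{SZ} with $C|x-z|^{1+\delta_0}$ on the right, for a small $\delta_0(n,\alpha)$. The idea of separating cases by the size of $\mu$ comes from there. The barrier in Lemma \ref{barrier} is a variant of those in \cite{S3,SZ}. The one in \cite{SZ} corresponds to $\kappa<3/4$, while we need larger values of $\kappa$. The power $3/2$ barrier in our examples follows Wang's construction.

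\section{Proof of Theorem \ref{bdry}}

Throughout, $c$ and $C$ are positive constants with the dependence stated in the theorem being proved. Quadratic forms are identified with their matrices. By \emph{coordinates at $z\in\p\Om$} we mean that $z=0$, that $\Om\subset\{x_n>0\}$, and that $\p\Om$ is near $0$ the graph $x_n=\gamma(x')$. We then write $v=u-\ell_z$. By convexity and the maximality of $\ell_z$,
\begin{equation}\label{tang}
v\ge0,\quad v(0)=0,\quad\text{and $v\ge sx_n$ near $0$ fails for every $s>0$.}
\end{equation}
We use the comparison principle and the standard volume bound (see \cite{F})
\begin{equation}\label{vol}
|\{v\le h\}|\le Ch^{n/2}.
\end{equation}
The first two lemmas will also serve for Theorem \ref{rough}.

\begin{lem}\label{barrier}
Let $Q\ge0$ be a quadratic form on $\R^{n-1}$, $\frac12<\kappa<1$ and $B>0$. Put
$$r=Q(x')^{1/2},\quad \omega=Bx_n^\kappa,\quad\delta=\frac{1-\kappa}4,\quad W=(r-\omega)^2-2\delta^2\omega^2 .$$
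In $U=\{x_n>0,\ r>(1+\delta)\omega\}$ we have
$$D^2W\ge c(\kappa)\operatorname{diag}(Q,\omega^2x_n^{-2}),\qquad \tfrac12Q-2\omega^2\le W\le Q-\omega^2 .$$
Moreover $W=-\delta^2\omega^2$ where $r=(1+\delta)\omega$, and $\frac12Q-2\omega^2\le0$ in $\{x_n>0\}\setminus U$.
\end{lem}

\begin{proof}
Only the Hessian bound needs proof. For $\xi\in\R^n$ let $A=\nabla r\cdot\xi'$, so that $r\,r_{\xi\xi}=Q(\xi')-A^2\ge0$. Then
$$W_{\xi\xi}=2(A-\omega'\xi_n)^2+2\frac{r-\omega}{r}\big(Q(\xi')-A^2\big)-\big[2(r-\omega)\omega''+2\delta^2(\omega^2)''\big]\xi_n^2 .$$
We have $\omega''=-\kappa(1-\kappa)\omega x_n^{-2}$ and $(\omega^2)''\le2\kappa\omega^2x_n^{-2}$. In $U$ we also have $r-\omega\ge\delta\omega$ and $r-\omega\ge\delta r/2$. Hence
$$W_{\xi\xi}\ge2(A-\omega'\xi_n)^2+\delta\big(Q(\xi')-A^2\big)+\delta\kappa(1-\kappa)\omega^2x_n^{-2}\xi_n^2 .$$
The bound follows since $A^2\le2(A-\omega'\xi_n)^2+2\omega^2x_n^{-2}\xi_n^2$.
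\end{proof}

\begin{lem}\label{slope}
Let $Q$ be positive definite. Suppose that $v\ge Q(x')-Hx_n/t$ and $v\ge sx_n$ on the boundary of $\Om\cap\{x_n<t\}$. Then
$$s\le H/t+2\Lambda t/\det Q.$$
\end{lem}

\begin{proof}
Let $M=2\Lambda/\det Q$. The function $\frac12[Q(x')+Mx_n(x_n-t)-Hx_n/t+sx_n]$ has Hessian determinant $2\Lambda$ and lies below $v$ on that boundary. Thus $v\ge\frac12(s-Mt-H/t)x_n$ near $0$, and we apply \eqref{tang}.
\end{proof}

Now assume the hypotheses of Theorem \ref{bdry}, and put $a=\alpha/2\le1/2$. In coordinates at $z$ we have $|x|^2\le Cx_n$ in $\overline\Om$. Hence $\varphi(0)+\nabla_{x'}\varphi(0)\cdot x'+C|x|^2-C'x_n$ is a lower barrier for $u$, for suitable $C,C'$. It follows that $\ell_z$ exists, that $|\nabla\ell_z|\le C$, and that $\|u\|_{C^{0,1}}\le C$. By Taylor's formula there is a quadratic form $0\le Q\le CI$ with
\begin{equation}\label{taylor}
|v-Q(x')|\le Cx_n^{1+a}\quad\text{on }\p\Om .
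\end{equation}
Its smallest eigenvalue is $\mu=\mu(z)$. Set
$$t_0=\mu^{1/a}\le C,\qquad Q_t=Q+t^aI .$$
Consider the horizontal chord through $te_n$ in the direction of the eigenvector for $\mu$. Applying \eqref{taylor} at its endpoints gives
\begin{equation}\label{chord}
v(te_n)\le C(\mu+t^a)t,\qquad 0<t\le c .
\end{equation}

\begin{lem}\label{det}
Let $0<t\le\operatorname{diam}\Om$. If $x\in\overline\Om$, $h>0$ and $v(x)\le h\le C_0t^{1+a}$, then
\begin{equation}\label{height}
x_n^2\le Ch\det Q_t,
\end{equation}
with $C$ depending also on $C_0$. Moreover
\begin{equation}\label{dets}
\det Q_t\ge ct^{1-a},\qquad\det Q\ge ct_0^{1-a}.
\end{equation}
\end{lem}

\begin{proof}
Let $E=\{Q_t\le ch\}\subset\R^{n-1}$. On $E$ we have $|x'|^2\le cC_0t$. So for $c$ small, $E$ lies in the domain of $\gamma$, and $v\le Ch$ on the graph over $E$ by \eqref{taylor}. Choose the signs of the semiaxes $\xi_1,\dots,\xi_{n-1}$ of $E$ so that $x'=-\sum c_i\xi_i$ with $c_i\ge0$. The simplex with vertices $0$, $x$ and $(\xi_i,\gamma(\xi_i))$ lies in $\{v\le Ch\}$, and its volume is
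$$c(n)|E|\Big(x_n+\sum c_i\gamma(\xi_i)\Big)\ge cx_nh^{(n-1)/2}(\det Q_t)^{-1/2}.$$
Now \eqref{vol} gives \eqref{height}.

For $t_0\le t\le c$, take $x=te_n$ and $h=Ct^{1+a}$, as \eqref{chord} allows. This gives the first bound in \eqref{dets}, which is trivial for $t\ge c$. It therefore holds for all $t\ge t_0$, $t\le C$. The second bound follows from $Q_{t_0}\le2Q$, and it implies the first one for $t\le t_0$.
\end{proof}

\begin{lem}\label{lower}
We have $v\ge\frac12Q(x')-Cx_n^{1+a}$ in $\overline\Om$.
\end{lem}

\begin{proof}
Take $W$ from Lemma \ref{barrier} with $\kappa=(1+a)/2$, and let $P=(x_n+|x|^2)^{1+a}$. In $\Om$ we have $0\le P\le Cx_n^{1+a}$ and $D^2P\ge x_n^aI$. By \eqref{dets}, in $U\cap\Om$,
$$\det D^2(W+P)\ge cB^2x_n^{a-1}\det Q_{x_n}\ge cB^2 .$$
For $B$ large this exceeds $\Lambda$. Also, for $B$ large, $W+P\le0\le v$ on $\p U\cap\overline\Om$, and
$$W+P\le Q-(B^2-C)x_n^{1+a}\le v\quad\text{on }\p\Om\cap U.$$
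Thus $v\ge W$ in $U\cap\Om$. Outside $U$ the claim follows from $v\ge0$.
\end{proof}

{\it End of proof of Theorem \ref{bdry}.} Suppose first that $\mu>0$, and put
$$H(t)=t_0^{1+a}(t/t_0)^{7/4}.$$
By \eqref{taylor} we can take $t_1=c\,t_0$ such that
\begin{equation}\label{near}
c\mu x_n\le\tfrac12Q\le v\le2Q\quad\text{on }\p\Om\cap\{x_n\le t_1\}.
\end{equation}
Take $W$ with $\omega^2=B^2H(x_n)$, so that $\kappa=7/8$. We compare $W/4$ with $v$ in $U\cap\Om\cap\{x_n<t_1\}$. In this set $H(x_n)x_n^{-2}\ge t_0^{a-1}$, so $\det D^2W\ge cB^2$ by \eqref{dets}. We have $W/4\le v$ on $\p U$ because $v\ge0$, and on $\p\Om$ by \eqref{near}. For $B$ large, the same holds on $\{x_n=t_1\}$ by Lemma \ref{lower}. Therefore
\begin{equation}\label{lower2}
v\ge\tfrac18Q(x')-CH(x_n)\quad\text{in }\overline\Om\cap\{x_n\le t_1\}.
\end{equation}

For $t\le t_1$ let $k(t)=\min_{\{x_n=t\}}v$. By \eqref{near} and \eqref{lower2}, Lemma \ref{slope} applies with the form $Q/8$ and with $s=\min\{k(t)/t,c\mu\}$. Using \eqref{dets} we find
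$$s\le CH(t)/t+Ct\,t_0^{a-1}\le CH(t)/t=C\mu(t/t_0)^{3/4}.$$
Hence $k(t)\le CH(t)$ for $t\le ct_0$.

Let $y$ be a minimum point of $v$ on $\{x_n=2t\}$, with $t\le ct_0$. Then $Q(y')\le CH(t)$ by \eqref{lower2}, and $|y'|^2\le Ct$. So \eqref{near} gives $v\le CH(t)$ at $(-y',\gamma(-y'))$. The midpoint of this point and $y$ lies on the $x_n$ axis at height at least $t$. Since $v$ is nondecreasing along the axis, $v(te_n)\le CH(t)$.

For $t\le t_0$ we have $H(t)\le t^{1+a}(t^a/\mu)^{1/2}$, because $a\le1/2$. For $t\ge ct_0$, and in particular when $\mu=0$, we use \eqref{chord}. In all cases
$$v(te_n)\le C\Theta(t),\qquad\Theta(t):=t^{1+a}\min\{1,(t^a/\mu)^{1/2}\},\qquad t\le c.$$
Finally, let $x\in\overline\Om$ with $|x|=t\le c$. Then $x$ lies on the vertical segment from $(x',\gamma(x'))$ to the midpoint of $2te_n$ and $(2x',\gamma(2x'))$. Thus $v(x)\le v(2te_n)+Ct^2\le C\Theta(t)$. For $|x|\ge c$ the estimate is trivial. \qed

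\section{Proof of Theorem \ref{main}}

The preliminary discussion and the first two lemmas of this section are valid also under the assumptions of Theorem \ref{rough}. We write $d(x)=\operatorname{dist}(x,\p\Om)$.

First, $u$ is strictly convex. Otherwise, by \cite{C1}, some supporting plane touches $u$ at an interior point $y$ and at two boundary points. In coordinates at one of these two points, the plane is $\ell_z+sx_n$ with $s\le0$. Since $0\le v(y)=sy_n$, we get $s=0$. This contradicts \eqref{height} as $h\to0$, or \eqref{sep}, respectively. In particular $u\in C^1(\Om)$, see \cite{F}.

For $y\in\Om$ let
$$S=S_h(y)=\{x\in\overline\Om:\ u(x)<u(y)+\nabla u(y)\cdot(x-y)+h\}$$
be the largest section centered at $y$ which is contained in $\Om$. Use coordinates at a point $z\in\p S\cap\p\Om$. Let $b=\max_{\overline S}x_n$, attained at $x^*$, let $w$ be the least width of $S$, and put
$$K=h/w^2 .$$
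The plane which defines $S$ touches the boundary data from below at $z$. So it equals $\ell_z+sx_n$ for some $s$, and $0\le v(y)=sy_n-h$. Consequently
\begin{equation}\label{sec}
S=\{v<sx_n\},\qquad 0<h\le sb,\qquad v\ge sx_n\ \text{ on }\p\Om\cup\{x_n=b\}.
\end{equation}
Also $w\le b$, and $d\le b$ in $S$.

\begin{lem}\label{width}
Let $E\supset B'_R$ be an ellipsoid in $\R^{n-1}$ centered at $0$, and assume that $v\le Ch$ on the graph of $\gamma$ over $E$. If $(x^*)'\in LE$ with $L\ge1$, then $w\ge c\min\{R,b/L\}$.
\end{lem}

\begin{proof}
The convex set $D=\{v-sx_n\le Ch\}$ contains $0$, $x^*$ and the graph over $E$. Since $v-sx_n=-h$ at $y$, we have $y+c(D-y)\subset S$. So it suffices to bound the width $w_\zeta$ of $D$ in each unit direction $\zeta$.

Let $\xi\in E$. After changing the sign of $\xi$ if necessary, $\zeta'\cdot\xi$ and $\zeta_n\gamma(\xi)$ have the same sign. Hence $w_\zeta\ge\max_{\xi\in E}\zeta'\cdot\xi\ge R|\zeta'|$. It follows that
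$$b|\zeta_n|\le|\zeta\cdot x^*|+|\zeta'\cdot(x^*)'|\le(1+L)w_\zeta.$$
These two bounds prove the lemma.
\end{proof}

We recall from \cite{F} that there is a positive symmetric matrix $T$ with
$$TB_1\subset S-y\subset CTB_1,\qquad ch^{n/2}\le\det T\le Ch^{n/2}.$$
Its least eigenvalue is comparable to $w$.

\begin{lem}\label{cover}
Assume that \eqref{osc} holds for some exponent not smaller than $p$. There are maximal sections $S_i$ and pairwise disjoint sets $G_i\subset S_i$, with $|G_i|\ge c|S_i|$, such that
$$\int_\Om|D^2u|^p\le C\sum_iK_i^p|S_i|,\qquad ch_iT_i^{-2}\le D^2u\le Ch_iT_i^{-2}\ \text{ on }G_i .$$
In particular $\Delta u\ge cK_i$ on $G_i$.
\end{lem}

\begin{proof}
We use the Vitali lemma \cite[Lemma 2.3]{S2}, whose proof needs only the engulfing property of interior sections. It gives maximal sections $S_i=S_{h_i}(y_i)$ such that the $S_{h_i/2}(y_i)$ cover $\Om$ and the $S_{\delta_0h_i}(y_i)$ are disjoint, where $\delta_0=\delta_0(n,\lambda,\Lambda)\in(0,1/2)$.

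For each of them let $\tilde u(x)=h^{-1}u(y+Tx)$. Its section of height $1$ at the origin lies between $B_1$ and $B_C$, and $c\le\det D^2\tilde u\le C$. Since $\|T\|\le C$, the right hand side satisfies \eqref{osc} with $c\rho$ in place of $\rho$. Caffarelli's estimate \cite{C2}, in the form \cite[Theorem 1.1]{S2}, bounds $D^2\tilde u$ in $L^p$ on the section of height $1/2$. As $D^2u=hT^{-1}D^2\tilde u\,T^{-1}$, the first inequality follows.

By Chebyshev's inequality, $D^2\tilde u\le CI$ on at least half of the section of height $\delta_0$. The equation gives $D^2\tilde u\ge cI$ almost everywhere on this set. We let $G_i$ be its image in the original variables.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{main}.

\begin{lem}\label{K}
Every maximal section satisfies $K\le Cb^{a-1}$.
\end{lem}

\begin{proof}
If $b\le c$, then $sb\le v(be_n)\le Cb^{1+a}$ by \eqref{sec} and Theorem \ref{bdry}. If $b\ge c$, then $s\le C$ since $u$ is Lipschitz. In both cases $h\le Cb^{1+a}$ and $v(x^*)\le Cb^{1+a}$. Lemma \ref{lower} and $|x^*|^2\le Cb$ then give $Q_b((x^*)')\le Cb^{1+a}$.

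As in Lemma \ref{det}, $v\le Ch$ on the graph over $E=\{Q_b\le ch\}$. We apply Lemma \ref{width} with $R=ch^{1/2}$ and $L=Cb^{(1+a)/2}h^{-1/2}$, and obtain $w\ge ch^{1/2}b^{(1-a)/2}$.
\end{proof}

These lemmas already give all $p<2/(2-\alpha)$. The endpoint comes from the following weighted estimate.

\begin{lem}\label{weight}
We have $\int_\Om d^{-a}\Delta u\le C$.
\end{lem}

\begin{proof}
{\it Step 1: reduction to a boundary integral.} Near a boundary point choose any coordinates in which $e_n$ is close to the inner normal. Then $\Om$ is locally $\{x_n>\gamma(x')\}$ for $x'\in B'_{3R}$, with $cI\le D^2\gamma\le CI$. For $z=(x',\gamma(x'))$ put
$$\phi(x')=u(z),\qquad\sigma(x')=\p_n\ell_z,\qquad g(x',t)=(u-\ell_z)(z+te_n).$$
The function $g$ is nonnegative, convex and nondecreasing in $t$. By Theorem \ref{bdry}, $\sigma$ is a uniform limit of difference quotients, so it is continuous. It suffices to prove
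\begin{equation}\label{goal}
\int_0^{c}\int_{B'_R}g(x',t)\,t^{-2-a}\,dx'dt\le C .
\end{equation}
Indeed, $g(x',t)\ge\int_0^t(t-s)u_{nn}(z+se_n)\,ds$ for almost every $x'$. So \eqref{goal} bounds the integral of $d^{-a}u_{nn}$ near the chosen point. We apply this for $n$ independent directions $e_n$, and use $D^2u\ge0$ to control $\Delta u$. Away from $\p\Om$ we use $\int_\Om\Delta u\le C$, which follows from the Lipschitz bound.

The Hessian at $x'$ of the boundary values of $u-\ell_z$ is $M=D^2\phi-\sigma D^2\gamma\ge0$. Let $\theta(x')$ be the least eigenvalue of $D^2\phi$ relative to $D^2\gamma$, and write
$$M=N+mD^2\gamma,\qquad N=D^2\phi-\theta D^2\gamma,\qquad m=\theta-\sigma\ge0 .$$
Here $\theta$ and $N$ depend only on the data and are $C^\alpha$. The eigenvalues of $N$ are $0=N_1\le\dots\le N_{n-1}$. The eigenvalues of $M$ are comparable to those of the form $Q$ at $z$, and $m$ is comparable to $\mu(z)$. Thus Theorem \ref{bdry} gives
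\begin{equation}\label{gpoint}
g(x',r^2)\le Cr^{2+\alpha}\min\{1,(r^\alpha/m)^{1/2}\}.
\end{equation}

{\it Step 2: an inequality on chords.} Fix $r\le c$, and cover $B'_{2R}$ by balls $B'_r(x_0)$ with bounded overlap. For each ball choose a unit vector $e$ with $N(x_0)e=0$, and consider the segments
$$I=\{\bar x+se:\ |s|\le Lr\},\qquad\bar x\in B'_r(x_0),\quad\bar x-x_0\perp e .$$
Their middle parts $I_0=\{|s|\le r\}$ cover the ball. Their union is a cylinder of diameter at most $C_2r$, and these cylinders have bounded overlap.

On a segment $I$, let $\gamma+\chi$ and $\phi+\psi$ be the affine functions which agree with $\gamma$ and $\phi$ at the endpoints. Fix the constant $L$ so that $\chi\ge r^2$ on $I_0$. Then $0\le\chi\le Cr^2$ on $I$. By the convexity of $u$ along the chord, $g(x',\chi)\le\psi-\sigma\chi$. Two integrations by parts give $\int_I\psi\gamma_{ee}=\int_I\chi\phi_{ee}$. Hence
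$$\int_Ig(x',\chi)\gamma_{ee}\le\int_I\chi(\phi_{ee}-\sigma\gamma_{ee}),$$
and therefore
\begin{equation}\label{avg}
\int_{I_0}g(x',r^2)\le Cr^2\int_Ie\cdot Me .
\end{equation}
On $I$ we have $|Ne|\le Cr^\alpha$. So the components of $e$ in an eigenbasis of $N$ are at most $\min\{1,Cr^\alpha/N_i\}$ in absolute value, and
\begin{equation}\label{eig}
e\cdot Me\le Cm+\sum_{i\ge2}\min\{N_i,Cr^{2\alpha}/N_i\}.
\end{equation}

{\it Step 3: degenerate segments.} Call $I$ degenerate if $m(x_1)<r^\alpha$ for some $x_1\in I$. We claim that in this case
\begin{equation}\label{deg}
m\le C_1r^\alpha\quad\text{on }I .
\end{equation}
Let $v$ be $u$ minus its tangent plane at $(x_1,\gamma(x_1))$, and let $V=v(\cdot,\gamma(\cdot))$. Then $V$ and its gradient vanish at $x_1$. On $I$,
$$V_{ee}=\phi_{ee}-\sigma(x_1)\gamma_{ee}\le e\cdot M(x_1)e+Cr^\alpha\le Cr^\alpha.$$
Thus $V\le Cr^{2+\alpha}$ on $I$. For $x'\in I$ we have
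$$0\le v(x',\gamma(x')+r^2)=V(x')+r^2\big(\sigma(x')-\sigma(x_1)\big)+g(x',r^2).$$
With \eqref{gpoint} this gives $\sigma(x')\ge\sigma(x_1)-Cr^\alpha$. Since $m=\theta-\sigma$ and $\theta\in C^\alpha$, the claim follows.

{\it Step 4: summation.} Let $\Psi(s)=\min\{s,s^{-1/2}\}$, with $\Psi(0)=0$. On degenerate segments we use \eqref{avg}, \eqref{eig} and \eqref{deg}. On the others we use \eqref{gpoint}. In both cases
$$\int_{I_0}g(x',r^2)\le Cr^{2+\alpha}\int_I\Big[\Psi(m/r^\alpha)+\sum_i\Psi(N_i/r^\alpha)\Big].$$
Integrate over the segments, sum over the cylinders, and put $t=r^2$. We obtain
$$\int_{B'_R}g(x',t)\,dx'\le Ct^{1+a}\int_{B'_{3R}}\Big[\Psi(m/t^a)+\sum_i\Psi(N_i/t^a)\Big]dx' .$$
Since $\int_0^\infty\Psi(s/t^a)\,dt/t\le3/a$ for every $s\ge0$, Fubini's theorem gives \eqref{goal}.
\end{proof}

\begin{lem}\label{gain}
If $\alpha=1$, then $\int_\Om d^{-(1+\tau)/2}\Delta u\le C$ for some $\tau\in(0,1]$.
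\end{lem}

\begin{proof}
We keep the notation of the previous proof. Let $I$ be degenerate and $x'\in I$. Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $Q$ at $z=(x',\gamma(x'))$. By \eqref{deg}, $\mu_1\le Cr$. Apply \eqref{height} in coordinates at $z$, to the point $z+r^2e_n$, with $t=r^2$ and $h=g(x',r^2)\le Cr^3$. This gives
$$r^4\le Cg(x',r^2)\,r\prod_{i\ge2}(\mu_i+r).$$
Hence $g(x',r^2)\ge cr^3$. If $n\ge3$ and $r$ is small, we also get $\mu_2\ge c$, and so $N_2\ge c$.

Now \eqref{avg} and \eqref{eig} give $cr^4\le r^2\int_I(m+r^2)$. Thus $\int_Im\ge cr^2$ for small $r$. By \eqref{deg}, there is $c_1>0$ such that $c_1r\le m\le C_1r$ on a fixed proportion of $I$. We may assume $c_1\le1\le C_1$.

Let $A(r)=|\{m<r\}\cap B'_{R+C_2r}|$. Every point of this set lies on a degenerate segment. Summing over the cylinders,
$$A(c_1r)\le A(r)\le C\big|\{c_1r\le m\le C_1r\}\cap B'_{R+2C_2r}\big|\le C\big(A(2C_1r)-A(c_1r)\big).$$
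So $A(c_1r)\le\frac C{C+1}A(2C_1r)$ for small $r$, and by iteration $A(r)\le Cr^{\eta}$ for some $\eta>0$. By \eqref{gpoint},
$$\int_{B'_R}g(x',r^2)\,dx'\le Cr^3\big(A(r^{1/2})+r^{1/4}\big)\le Cr^{3+2\tau}$$
for some $\tau\in(0,1]$. Hence \eqref{goal} holds with $(1+\tau)/2$ in place of $a$, and we conclude as in Step 1.
\end{proof}

{\it End of proof of Theorem \ref{main}.} For $p=2/(2-\alpha)$ we have $(1-a)(p-1)=a$. By Lemmas \ref{cover} and \ref{K}, and since $d\le b_i$ in $S_i$,
$$\int_\Om|D^2u|^p\le C\sum_iK_i^{p-1}\int_{G_i}\Delta u\le C\int_\Om d^{-(1-a)(p-1)}\Delta u .$$
The last integral is bounded by Lemma \ref{weight}. If $\alpha=1$ and $p=2+\tau$, it is bounded by Lemma \ref{gain}. \qed

\section{Proof of Theorem \ref{rough}}

Fix $0<\eta<\beta/4$ such that $p(1-\beta)+(2p+3)\eta\le1$. Let $S$ be a maximal section, and use coordinates at a point where it touches $\p\Om$.

\begin{lem}\label{rsec}
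We have $h\le Cb^{2-2\eta}$, $S\subset B_{Cb^{1-\eta}}$, and $K^pw\le Cb^{1-p(1-\beta)-2p\eta}$.
\end{lem}

\begin{proof}
Take $W$ from Lemma \ref{barrier} with $Q=\rho|x'|^2$, $\kappa=1-\eta$ and $B$ large. Then $\det D^2W>\Lambda$ in $U\cap\Om$, and $W\le v$ on the boundary of this set by \eqref{sep}. Hence
$$v\ge\tfrac12Q(x')-Cx_n^{2-2\eta}\quad\text{in }\overline\Om.$$
By \eqref{sec}, Lemma \ref{slope} applies with $Q/2$ and $t=b$, and gives $s\le Cb^{1-2\eta}$. The first two claims follow.

Since $v(x',\gamma(x'))\le C|x'|^{1+\beta}$, Lemma \ref{width} applies with $E=B'_R$, $R=ch^{1/(1+\beta)}$ and $L=Cb^{1-\eta}/R$. It gives $w\ge cb^\eta h^{1/(1+\beta)}$, and so $K\le Cw^{\beta-1}b^{-2\eta}$. The last claim follows from $w\le b$ and $p(1-\beta)<1$.
\end{proof}

Cover $\p\Om$ by finitely many coordinate cylinders in which $\Om=\{x_n>\gamma(x')\}$. By Lemma \ref{rsec}, we can do this so that every maximal section with $b\le c$ lies in one of them. For $x$ in such a cylinder, let $\Pi(x)$ be the tangent space of $\p\Om$ at $(x',\gamma(x'))$, and put
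$$J(x)=\det\big((I+D^2u(x))|_{\Pi(x)}\big).$$

\begin{lem}\label{mass}
We have $\int_\Om\det(I+D^2u)\le C$. In each cylinder, $\int d^{-1+\eta}J\le C$.
\end{lem}

\begin{proof}
The first integral is at most the measure of the gradient image of $u+|x|^2/2$, which is bounded.

For the second, let $L$ be the Lipschitz constant of $u$, and set
$$V_t(x')=u(x',\gamma(x')+t)+L\gamma(x').$$
This function is convex, because $\gamma$ is convex and $u+Lx_n$ is convex and nondecreasing in $x_n$. Let $X=(I,\nabla\gamma)^T$ be the differential of the graph map. Where $u$ and $\gamma$ are twice differentiable,
$$D^2V_t=X^TD^2u\,X+(u_n+L)D^2\gamma\ge X^TD^2u\,X .$$
Hence $J\le C\det(I+D^2V_t)$ almost everywhere. The integral of the right hand side in $x'$ is bounded uniformly in $t$, again by the gradient image. Since $d$ is comparable to $t$, integration in $t$ gives the result.
\end{proof}

{\it End of proof of Theorem \ref{rough}.} Let $S=S_i$ and $G=G_i$ be as in Lemma \ref{cover}. On $G$ the largest eigenvalue of $D^2u$ is at least $ch/w^2$, and the smallest is at most $Ch/b^2$. By the equation, the product of the $n-1$ largest is then at least $cb^2/h$. Taking the geometric mean of these two lower bounds, we get
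\begin{equation}\label{jac}
\det(I+D^2u)\ge c\,b/w\quad\text{a.e. on }G .
\end{equation}
If $b\ge c$, this and Lemma \ref{rsec} give
$$K^p|S|\le CK^pw\int_G\det(I+D^2u)\le C\int_G\det(I+D^2u).$$

Suppose now that $b\le c$. In coordinates at the contact point let $\xi=x^*/b$. Then $\xi_n=1$, $|\xi|\le Cb^{-\eta}$ and $|T^{-1}\xi|\le C/b$. Hence on $G$
$$\xi\cdot(I+D^2u)\xi\le Cb^{-2\eta}+Ch/b^2\le Cb^{-2\eta}.$$
For $x\in S$, the inner unit normal $\nu$ of $\Pi(x)$ satisfies $|\nu-e_n|\le Cb^{\beta(1-\eta)}$. So $\xi\cdot\nu\ge1/2$ if $c$ is small. For a positive definite matrix $A$, the Hadamard--Fischer inequality reads
$$(\xi\cdot\nu)^2\det A\le(\xi\cdot A\xi)\det(A|_{\Pi}).$$
With \eqref{jac} it yields $J\ge cb^{1+2\eta}/w$ a.e. on $G$. By Lemma \ref{rsec} and the choice of $\eta$,
$$K^p|S|\le CK^pw\,b^{-1-2\eta}\int_GJ\le C\int_Gd^{-1+\eta}J .$$
The sets $G_i$ are disjoint, so Lemmas \ref{cover} and \ref{mass} finish the proof. \qed

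\section{Proof of Theorem \ref{ex}}

{\it Proof of (a) and (b).} We construct a Cantor set $\mathcal C\subset[0,1/4]$. At step $k\ge1$, remove from each remaining interval its open middle part of relative length $\eta_k$. This leaves $2^k$ intervals of length $l_k\le2^{-k}$.

For $\alpha<1$ take $\eta_k=1/(k+1)$, so that $2^kl_k=1/(4k+4)$. For $\alpha=1$ take a constant $\eta_k=\eta\in(0,1/2)$, so that $2^kl_k=(1-\eta)^k/4$. Let $\alpha'\in(\alpha,1]$ be arbitrary in the first case, and let $\alpha'=1$ in the second. Primed constants may depend on $\alpha'$.

Let $\phi''=\operatorname{dist}(\cdot,\mathcal C)^\alpha$. Every interval of length $l\le1$ contains an interval of length $c\eta_{k+1}l$ disjoint from $\mathcal C$, where $k$ is the first index with $l_k\le l/3$. Indeed, either its middle third misses $\mathcal C$, or the interval contains one of those left at step $k$. Since $k\le C(1+|\log l|)$, Taylor's formula gives, for $\zeta\in\mathcal C$ and $|t|\le1$,
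\begin{equation}\label{phi}
c'|t-\zeta|^{2+\alpha'}\le\phi(t)-\phi(\zeta)-\phi'(\zeta)(t-\zeta)\le C|t-\zeta|^{2+\alpha}.
\end{equation}

Write $x=(x_1,x'',x_n)$. Let $u$ solve $\det D^2u=1$ in $B_1$ with the boundary values
$$\varphi(x)=A\big(\phi(x_1)+|x''|^2+(x_n^+)^4\big)\in C^{2,\alpha}(\overline B_1),$$
where $A$ is a large constant. The solution is strictly convex, hence smooth in $B_1$.

Let $z\in\p B_1$ satisfy $z_1\in\mathcal C$, $|z''|\le1/4$ and $z_n<0$, so that $z_n<-1/2$. Let $\ell$ be the first order Taylor polynomial of $\varphi$ at $z$ in $\R^n$. By \eqref{phi},
$$\varphi-\ell\ge c'A\big(|x-z|^{2+\alpha'}+|x''-z''|^2\big)\quad\text{on }\p B_1.$$
The function $Y=(z-x)\cdot z+|x-z|^2$ is convex, satisfies $Y\ge|x-z|^2$ in $B_1$, and equals $\frac32|x-z|^2$ on $\p B_1$. Since $Y_n(z)>1/2$, a computation gives
$$\det D^2\big(Y^{3/2}+|x''-z''|^2\big)\ge2^{n-2}\big(9Y+\tfrac94Y_n^2\big)\ge c\quad\text{in }B_1 .$$
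Using the boundary inequality with both exponents $1$ and $\alpha'$, we see that
$$cA\big(Y^{3/2}+|x''-z''|^2\big)+c'Y^{1+\alpha'/2}$$
is a lower barrier for $u-\ell$, once $A$ is large. The choice of $A$ does not depend on $\alpha'$ or $z$. Thus $u-\ell\ge c'Y^{1+\alpha'/2}$ in $B_1$.

Now let $r=l_k$ with $k$ large. Let $\bar z$ be a point of the lower hemisphere with $|\bar z''|\le1/4$ and with $\bar z_1$ in one of the $2^k$ intervals. Choose $z$ as above with $z''=\bar z''$ and $|z_1-\bar z_1|\le r$, and put $V(t)=(u-\ell)(\bar z+te_n)$. Since $Y(\bar z+te_n)\ge t/2$, we have
$$V(t)\ge c't^{1+\alpha'/2}.$$
The points $\bar z$ and $\bar z+r^2e_n$ lie in a cap of the disc $\overline B_1\cap\{x''=z''\}$ whose arc is within distance $Cr$ of $z$. By \eqref{phi} and convexity, $V(0)$ and $V(r^2)$ are at most $Cr^{2+\alpha}$. Hence $V'(0^+)\le Cr^\alpha$.

Let $t_*=(C'r^\alpha)^{2/\alpha'}\ge r^2$. Then $V'(t_*)\ge(V(t_*)-V(0))/t_*\ge(c'C'-C)r^\alpha$. For $C'$ large we get $\int_0^{t_*}V''\ge r^\alpha$. Apply H\"older's inequality and integrate over all such $\bar z$:
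$$\int_{B_1}u_{nn}^p\ge c'\,(2^kl_k)\,l_k^{\,\alpha p-2(p-1)\alpha/\alpha'} .$$
If $\alpha<1$ and $p>2/(2-\alpha)$, the exponent is negative for $\alpha'$ close to $\alpha$. The right hand side then tends to infinity with $k$, which proves (a). If $\alpha=1$ and $p>2$, the right hand side is at least $c(2^{p-2}(1-\eta))^k$. Taking $\eta$ small proves (b). \qed

\medskip

{\it Proof of (c).} Let $\mathcal C\subset[0,1]$ be the symmetric Cantor set with contraction ratio $2^{-1/\beta}$, and let $F\in C^\beta(\R)$ be its distribution function. Put $P(t)=t+F(t)$ and $\Sigma=P(\mathcal C)$, so that $|\Sigma|=1$. For $y>0$ define
$$u^*(q,y)=\frac{q^2-y^2}2-q+\frac1\pi\operatorname{Im}\int_\Sigma k(q+iy-s)\,ds,\qquad k(\zeta)=\zeta\log\zeta-\zeta .$$
This function is harmonic and $C^1$ up to $\{y=0\}$, and it is smooth up to this line away from $\Sigma$. Moreover
$$u^*_q(q,0)=P^{-1}(q),\qquad u^*_{qq}=\frac1\pi\int_{\R\setminus\Sigma}\frac{y\,ds}{(q-s)^2+y^2}>0 .$$
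Consider the partial Legendre transform $u(x)=\max_q\,(qx_1-u^*(q,x_2))$. It is strictly convex and $C^1$ in $\{x_2\ge0\}$, with $u_1(x_1,0)=P(x_1)$. Away from $\mathcal C\times\{0\}$ it is smooth, with $\det D^2u=1$ and $u_{11}=1/u^*_{qq}$.

Let $\Om\subset\{x_2>0\}$ be a smooth bounded convex domain whose boundary contains $[-1,2]\times\{0\}$. Then $u|_{\p\Om}\in C^{1,\beta}$. Condition \eqref{sep} holds for nearby points on this segment because $P'\ge1$, and for other nearby points because $D^2u>0$. For distant points it holds by strict convexity and compactness.

The $2^{j-1}$ gaps of $\Sigma$ of generation $j$ have length at most $C2^{-j/\beta}$ and mutual distances at least $2^{-j}$. Consider the points $q\in\Sigma$ at distance at least $c$ from the two unbounded components of $\R\setminus\Sigma$ and, for every $j$, at distance at least $cj^{-2}2^{-j}$ from the gaps of generation $j$. For $c$ small they form a set of measure at least $1/2$. For such $q$ and small $y$, since $1/2\le\beta<1$,
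$$u^*_{qq}\le Cy+C\sum_j2^{-j/\beta}\min\{j^44^jy,\ j^22^j\}\le Cy^{\frac1\beta-1}|\log y|^5 .$$
Since $dx=u^*_{qq}\,dq\,dy$, we obtain
$$\int_\Om u_{11}^p\ge c\int_0^c\big(y^{\frac1\beta-1}|\log y|^5\big)^{1-p}dy,$$
which is infinite for $p>1/(1-\beta)$. \qed

\begin{thebibliography}{9999}

\bibitem[C1]{C1} Caffarelli L., A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity, {\it Ann. of Math.} {\bf 131} (1990), 129--134.

\bibitem[C2]{C2} Caffarelli L., Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation, {\it Ann. of Math.} {\bf 131} (1990), 135--150.

\bibitem[CTW]{CTW} Caffarelli L., Tang L., Wang X.-J., Global $C^{1,\alpha}$ regularity for Monge-Amp\`ere equation and convex envelope, {\it Arch. Ration. Mech. Anal.} {\bf 244} (2022), 127--155.

\bibitem[DFS]{DFS} De Philippis G., Figalli A., Savin O., A note on interior $W^{2,1+\eps}$ estimates for the Monge-Amp\`ere equation, {\it Math. Ann.} {\bf 357} (2013), 11--22.

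\bibitem[F]{F} Figalli A., {\it The Monge-Amp\`ere Equation and Its Applications}, European Mathematical Society, Z\"urich, 2017.

\bibitem[JL]{JL} Ji and Lyu, preprint. Results quoted as reported in the introduction of: Lyu Y., $C^{1,\alpha}$ and $W^{2,1+\eps}$ regularity for the $2$-Hessian equation, arXiv:2610.35839.

\bibitem[LL]{LL} Liu J., Lu J., Sharp interior $W^{2,p}$ estimates for the Monge-Amp\`ere equation, arXiv:2612.21887.

\bibitem[S1]{S1} Savin O., Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge-Amp\`ere equation, {\it J. Amer. Math. Soc.} {\bf 26} (2013), 63--99.

\bibitem[S2]{S2} Savin O., Global $W^{2,p}$ estimates for the Monge-Amp\`ere equation, {\it Proc. Amer. Math. Soc.} {\bf 141} (2013), 3573--3578; arXiv:1103.0456.

\bibitem[S3]{S3} Savin O., A localization theorem and boundary regularity for a class of degenerate Monge-Amp\`ere equations, arXiv:1303.2897.

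\bibitem[SZ]{SZ} Savin O., Zhang Q., Boundary H\"older gradient estimates for the Monge-Amp\`ere equation, arXiv:1810.10688.

\bibitem[W]{W} Wang X.-J., Regularity for Monge-Amp\`ere equation near the boundary, {\it Analysis} {\bf 16} (1996), 101--107.

\end{thebibliography}
\end{document}
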